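# A short proof of the eigenvalue asymptotics for a small Neumann window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abatangelo, Felli and Léna computed the leading term of the shift of a simple Dirichlet eigenvalue of a planar domain when a Neumann condition is imposed on a small boundary segment. They also found the blow-up profile of the eigenfunction. We give a short, self-contained proof of both results, with error terms. We write down an approximate eigenfunction in closed form, check it by integration by parts, and read off the eigenvalue from Green's identity. The constant is a telescoping sum.

## 1. The theorem

Write $D_r=\{|x|<r\}$, $\mathbb R^2_+=\{x_2>0\}$ and $D_r^+=D_r\cap\mathbb R^2_+$. Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz open set with $\Omega\cap D_r=D_r^+$ for some $r>0$. This covers the setting of [AFL], where $\Omega\subset\mathbb R^2_+$ is Lipschitz and $\partial\Omega$ contains a horizontal segment centred at $0$. Indeed, near $0$ the boundary is then a single arc, which must coincide with the segment.

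For small $\varepsilon>0$ put $\Gamma_\varepsilon=[-\varepsilon,\varepsilon]\times\{0\}$ and
$$
Q_\varepsilon=\{\varphi\in H^1(\Omega):\ \text{the trace of $\varphi$ vanishes on }\partial\Omega\setminus\Gamma_\varepsilon\}.
$$
We use the notation
$$
a(\varphi,\varphi')=\int_\Omega\nabla\varphi\cdot\nabla\varphi',\qquad
\langle\varphi,\varphi'\rangle=\int_\Omega\varphi\varphi',\qquad
\|\varphi\|^2=a(\varphi,\varphi)+\langle\varphi,\varphi\rangle .
$$
Let $\lambda_j$ and $\lambda_j(\varepsilon)$ be the eigenvalues of $a$ on $H^1_0(\Omega)$ and on $Q_\varepsilon$, in nondecreasing order and counted with multiplicity. Thus $\lambda_j(\varepsilon)$ is the $j$-th eigenvalue of $-\Delta$ with the Neumann condition on $\Gamma_\varepsilon$ and the Dirichlet condition elsewhere.

Assume that $\lambda=\lambda_N$ is simple. Let $u$ and $u_\varepsilon$ be $L^2$-normalized eigenfunctions for $\lambda$ and $\lambda_N(\varepsilon)$, with $\langle u_\varepsilon,u\rangle\ge0$.

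The odd reflection of $u$ solves $-\Delta u=\lambda u$ in $D_r$, so it is analytic there. As in [AFL], let $u$ have a zero of order $k\ge1$ at $0$. Its lowest Taylor term is harmonic and odd in $x_2$, so it equals $\beta\psi$, where $\psi(x)=\operatorname{Im}(x_1+ix_2)^k$ and $\beta\neq0$. Hence
$$
u=\beta\psi+O(|x|^{k+1}),\qquad \partial_2u(t,0)=\beta k\,t^{k-1}+O(|t|^k). \tag{1}
$$

The map $F(\xi,\eta)=\cosh(\xi+i\eta)$ sends the half-strip $S=(0,\infty)\times(0,\pi)$ conformally onto $\mathbb R^2_+$. Put $m=\lfloor (k-1)/2\rfloor$, $n_j=k-2j$ and $b_j=2^{1-k}\binom kj$, and define
$$
W(\xi,\eta)=\sum_{j=0}^m b_j\,e^{-n_j\xi}\sin(n_j\eta),\qquad
g=W\circ F^{-1},\qquad
C_k=\frac{k\pi}{2^{2k-1}}\binom{k-1}{m}^2 .
$$

**Theorem.** *As $\varepsilon\to0^+$, the following hold.*

**(a)** $\lambda_N-\lambda_N(\varepsilon)=\beta^2C_k\,\varepsilon^{2k}+O(\varepsilon^{2k+1})$.

**(b)** *For every $R>1$, $\ \varepsilon^{-k}u_\varepsilon(\varepsilon\,\cdot)=\beta(\psi+g)+O(\varepsilon)$ in $H^1(D_R^+)$. The convergence to $\beta(\psi+g)$ also holds in $C^2_{\rm loc}\big(\overline{\mathbb R^2_+}\setminus\{(\pm1,0)\}\big)$, and hence almost everywhere.*

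These are Theorems 1.3 and 1.4 of [AFL], with rates of convergence added.

## 2. Earlier proofs and what is new

Gadyl'shin [G] obtained asymptotic expansions for this problem by the method of matching, with implicitly described coefficients. Abatangelo, Felli and Léna [AFL] solved the limit problem in elliptic coordinates and so found $W$ and $C_k$. To reduce the theorem to the limit problem they cite [G]. Their Appendix C gives a second reduction, by an Almgren monotonicity formula and blow-up. Felli, Noris and Ognibene [FNO] extended that method to higher dimensions.

The simplest earlier reduction that I know is due to Abatangelo and Ognibene [AO, §1.1]. It corrects $u$ by a boundary torsion function, defined by a minimization problem in $Q_\varepsilon$, and applies a lemma on small eigenvalues due to Colin de Verdière and Courtois. A blow-up analysis of the torsion function then leads to a variational problem in the half-space. To obtain the theorem above, one must still identify the solution of that problem and evaluate its energy, as in [AFL, §3]. The abstract theorems of [BS] and [BORS] also express eigenvalue shifts through a minimizer, whose asymptotics must be found separately. These works apply far more generally than the present note.

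**What is new here is the proof.** In the approaches just described, $g$ is identified at the end, as a limit. We start from $g$ and check directly that
$$
U=u+\beta\varepsilon^k\chi\,g(\cdot/\varepsilon),
$$
with a fixed cut-off $\chi$, solves the mixed problem up to an error $O(\varepsilon^{k+1})$. This error is not small compared with the shift $\varepsilon^{2k}$. However, Green's identity gains a factor $\varepsilon^k$, so this single correction term is enough for every $k$. As a result:

- There is no auxiliary minimization problem, and no compactness argument for rescaled functions.
- There is no limit problem to solve, so no homogeneous Sobolev space, Hardy inequality or uniqueness theorem is needed.
- There is no monotonicity formula and no higher-order matching.

In addition, a one-line telescoping replaces the evaluation of the binomial sum in [AFL, Lemma 3.5], which uses Vandermonde's identity and treats the two parities of $k$ separately.

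The elliptic coordinates and the formula for $W$ come from [AFL], and we verify every property of $W$ that we use. Comparing an approximate eigenfunction with a true one through a spectral gap is classical, and is done with implicit correctors in [AO] and [BS]. Explicit approximate eigenfunctions are used for the complementary problem of small Dirichlet windows in [LRS]. Since [G] constructs full expansions, I claim no priority for the error terms.

We use only textbook facts: eigenfunction expansions and the min–max principle, the trace, Rellich and Sobolev theorems, Poincaré's inequality, and reflection and interior regularity for $-\Delta v=\mu v$.

## 3. Proof

Throughout, $\varepsilon<r/4$ is small. The constants in $C$ and $O(\cdot)$ do not depend on $\varepsilon$ or on the test function $\varphi$.

### Step 1. The profile and the constant

The map $F$ extends to a homeomorphism of the closures, and it is a diffeomorphism away from the two corners of $S$. It sends the short side $\xi=0$ to $[-1,1]$, and the two long sides to the rest of the real axis. Being conformal, it preserves Dirichlet integrals.

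The function $W$ is harmonic, vanishes on the long sides, and satisfies $|W|+|\nabla W|\le Ce^{-\xi}$. So $g$ is continuous on $\overline{\mathbb R^2_+}$, has finite Dirichlet integral, and vanishes on the axis outside $(-1,1)$. Since $|F|\le e^{\xi}$ and $|F'|=|F^2-1|^{1/2}$,
$$
|g(x)|\le \frac C{|x|}\quad\text{for all }x\neq0,\qquad |\nabla g(x)|\le \frac C{|x|^{2}}\quad\text{for }|x|\ge2. \tag{2}
$$

By the binomial theorem, $\cos^k\eta=\text{const}+\sum_{j=0}^m b_j\cos(n_j\eta)$. Differentiating gives
$$
f(\eta):=-\partial_\xi W(0,\eta)=\sum_{j=0}^m n_jb_j\sin(n_j\eta)=k\cos^{k-1}\eta\,\sin\eta . \tag{3}
$$

Put $p_j=\binom{k-1}{j}$, with $p_{-1}=0$. Then $\binom kj=p_j+p_{j-1}$. Also $(k-j)\binom kj=kp_j$ and $j\binom kj=kp_{j-1}$, so $n_j\binom kj=k(p_j-p_{j-1})$. By orthogonality of the sines,
$$
\int_0^\pi f(\eta)\,W(0,\eta)\,d\eta=\frac\pi2\sum_{j=0}^m n_jb_j^2
=\frac{k\pi}{2^{2k-1}}\sum_{j=0}^m\big(p_j^2-p_{j-1}^2\big)=C_k . \tag{4}
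$$

### Step 2. The approximate eigenfunction

Fix $\chi\in C_c^\infty(D_r)$ with $\chi=1$ on $D_{r/2}$. Products with $\chi$ are extended by zero outside $D_r$. Set
$$
g_\varepsilon=g(\cdot/\varepsilon),\qquad h=\chi g_\varepsilon,\qquad U=u+\beta\varepsilon^k h .
$$
By Step 1, $h$ and $U$ belong to $Q_\varepsilon$. For $\varphi\in Q_\varepsilon$ define
$$
\ell(\varphi)=\int_{-\varepsilon}^{\varepsilon}\partial_2u(t,0)\,\varphi(t,0)\,dt,\qquad
L(\varphi)=\int_0^\pi f(\eta)\,\varphi(\varepsilon\cos\eta,0)\,d\eta .
$$

*The equation for $u$.* Green's identity reads
$$
a(u,\varphi)-\lambda\langle u,\varphi\rangle=-\ell(\varphi)\qquad(\varphi\in Q_\varepsilon). \tag{5}
$$
Indeed, both sides vanish for $(1-\chi)\varphi\in H^1_0(\Omega)$. For $\chi\varphi$ we integrate by parts in $D_r^+$, where $u$ is smooth up to the axis.

To estimate $\ell$, let $v=(\chi\varphi)\circ(\varepsilon F)$ on $S$. This function has bounded support, vanishes on the long sides, and has the same Dirichlet integral as $\chi\varphi$. Poincaré's inequality on $(0,\pi)$ gives $\int_Sv^2\le\int_S(\partial_\eta v)^2$. Hence $v\in H^1(S)$, and
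$$
\int_0^\pi\varphi(\varepsilon\cos\eta,0)^2\,d\eta=\int_0^\pi v(0,\eta)^2\,d\eta
=-2\int_Sv\,\partial_\xi v\le\int_S|\nabla v|^2\le C\|\varphi\|^2 .
$$
By (1) and (3), $\varepsilon\sin\eta\;\partial_2u(\varepsilon\cos\eta,0)=\beta\varepsilon^kf(\eta)+O(\varepsilon^{k+1})$. The substitution $t=\varepsilon\cos\eta$ therefore gives
$$
\ell(\varphi)=\beta\varepsilon^kL(\varphi)+O(\varepsilon^{k+1})\|\varphi\|,\qquad |L(\varphi)|\le C\|\varphi\| . \tag{6}
$$

*The equation for $h$.* We claim that
$$
a(h,\varphi)=L(\varphi)+O(\varepsilon)\|\varphi\|,\qquad \langle h,\varphi\rangle=O(\varepsilon)\|\varphi\| . \tag{7}
$$
By the product rule,
$$
a(h,\varphi)=\int_{D_r^+}\nabla g_\varepsilon\cdot\nabla(\chi\varphi)
+\int_{D_r^+}\nabla\chi\cdot\big(g_\varepsilon\nabla\varphi-\varphi\nabla g_\varepsilon\big).
$$
The first integral equals $\int_S\nabla W\cdot\nabla v$ by conformal invariance. Since $W$ is harmonic and smooth on $\overline S$, integration by parts turns this into $L(\varphi)$. The second integral is $O(\varepsilon)\|\varphi\|$, because (2) gives $|g_\varepsilon|+|\nabla g_\varepsilon|\le C\varepsilon$ on the support of $\nabla\chi$.

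For the second estimate in (7), note that $|h|\le C\varepsilon/|x|$ by (2), and that $1/|x|\in L^{3/2}(\Omega)$. Now use Hölder's inequality and the embedding $H^1(\Omega)\subset L^3(\Omega)$. This proves (7).

Taking $\varphi=h$ in (7) and using the bound on $L$ shows that $\|h\|\le C$. When we combine (5), (6) and (7), the terms containing $L$ cancel, and we get
$$
a(U,\varphi)-\lambda\langle U,\varphi\rangle=O(\varepsilon^{k+1})\|\varphi\|\qquad(\varphi\in Q_\varepsilon). \tag{8}
$$

### Step 3. $U$ is close to $u_\varepsilon$

Let $(e_j)$ be an orthonormal basis of $L^2(\Omega)$ consisting of eigenfunctions for the eigenvalues $\lambda_j(\varepsilon)$, with $e_N=u_\varepsilon$.

*The spectral gap.* By min–max, $\lambda_j(\varepsilon)\le\lambda_j$ for all $j$, and $\lambda_{N+1}(\varepsilon)$ increases to a finite limit $\mu$ as $\varepsilon\downarrow0$. Choose an $L^2$-normalized $w_\varepsilon\in\operatorname{span}(e_1,\dots,e_{N+1})$ orthogonal to the first $N$ Dirichlet eigenfunctions. Then $a(w_\varepsilon,w_\varepsilon)\le\mu$. Along a sequence $\varepsilon\to0$, $w_\varepsilon$ therefore converges to some $w$, weakly in $H^1$ and strongly in $L^2$.

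The spaces $Q_\varepsilon$ are closed and nested, so $w\in\bigcap_\varepsilon Q_\varepsilon=H^1_0(\Omega)$. Moreover, $w$ is normalized and orthogonal to the first $N$ Dirichlet eigenfunctions. Hence $\mu\ge a(w,w)\ge\lambda_{N+1}>\lambda$.

For $j<N$ we have $\lambda_j(\varepsilon)\le\lambda_{N-1}<\lambda$. So, for small $\varepsilon$, all $\lambda_j(\varepsilon)$ with $j\ne N$ stay at least a fixed distance from $\lambda$. Consequently
$$
1+\lambda_j(\varepsilon)\le C\,|\lambda_j(\varepsilon)-\lambda|\qquad(j\neq N).
$$

*The estimate.* Write $U=\sum_jc_je_j=c_Nu_\varepsilon+\rho$, and test (8) with
$$
\varphi=\sum_{j>N}c_je_j-\sum_{j<N}c_je_j\in Q_\varepsilon .
$$
Since $\|\varphi\|=\|\rho\|$, we obtain
$$
\|\rho\|^2=\sum_{j\ne N}\big(1+\lambda_j(\varepsilon)\big)c_j^2
\le C\sum_{j\ne N}|\lambda_j(\varepsilon)-\lambda|\,c_j^2
=C\big(a(U,\varphi)-\lambda\langle U,\varphi\rangle\big)\le C\varepsilon^{k+1}\|\rho\| .
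$$
Thus $\|\rho\|=O(\varepsilon^{k+1})$. By (7),
$$
c_N^2=\langle U,U\rangle-\langle\rho,\rho\rangle
=1+\beta\varepsilon^k\langle h,u+U\rangle-\langle\rho,\rho\rangle=1+O(\varepsilon^{k+1}).
$$
Also $c_N>0$, because $c_N\langle u_\varepsilon,u\rangle=\langle U-\rho,u\rangle\to1$. So $c_N=1+O(\varepsilon^{k+1})$. Since $\|u_\varepsilon\|^2\le1+\lambda$, we conclude that
$$
\|u_\varepsilon-U\|=O(\varepsilon^{k+1}). \tag{9}
$$

### Step 4. Proof of (a)

Take $\varphi=u_\varepsilon$ in (5). Since $a(u,u_\varepsilon)=\lambda_N(\varepsilon)\langle u,u_\varepsilon\rangle$ and $\ell(u)=0$,
$$
\big(\lambda-\lambda_N(\varepsilon)\big)\langle u,u_\varepsilon\rangle
=\ell(u_\varepsilon)=\beta\varepsilon^k\ell(h)+\ell(u_\varepsilon-U).
$$
Formula (4) says that $L(h)=C_k$, so (6) gives $\ell(h)=\beta C_k\varepsilon^k+O(\varepsilon^{k+1})$. By (6) and (9), $\ell(u_\varepsilon-U)=O(\varepsilon^{2k+1})$. By (7) and (9), $\langle u,u_\varepsilon\rangle=1+O(\varepsilon^{k+1})$. Therefore
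$$
\lambda-\lambda_N(\varepsilon)=\beta^2C_k\,\varepsilon^{2k}+O(\varepsilon^{2k+1}).
$$

### Step 5. Proof of (b)

Fix $R>1$ and let $R\varepsilon<r/2$. Put $V_\varepsilon(x)=\varepsilon^{-k}u_\varepsilon(\varepsilon x)$ and $E_\varepsilon(x)=\varepsilon^{-k}(u_\varepsilon-U)(\varepsilon x)$. On $D_R^+$,
$$
V_\varepsilon-\beta(\psi+g)=\big(\varepsilon^{-k}u(\varepsilon\,\cdot)-\beta\psi\big)+E_\varepsilon .
$$
The first term on the right is $O(\varepsilon)$ in $C^1$, by Taylor's formula. By (9) and scale invariance of the Dirichlet integral, $\|\nabla E_\varepsilon\|_{L^2(D_R^+)}=O(\varepsilon)$. Since $E_\varepsilon$ vanishes on $(1,R)\times\{0\}$, Poincaré's inequality gives $\|E_\varepsilon\|_{H^1(D_R^+)}=O(\varepsilon)$. This proves the first assertion.

Finally, $-\Delta V_\varepsilon=\varepsilon^2\lambda_N(\varepsilon)V_\varepsilon$, with the Neumann condition on $(-1,1)\times\{0\}$ and the Dirichlet condition on the adjacent parts of the axis. Take a point of $\overline{\mathbb R^2_+}$ other than $(\pm1,0)$. If it lies on the axis, reflect $V_\varepsilon$ evenly or oddly, according to the boundary condition there. Then $V_\varepsilon$ solves the same equation in a fixed disc around the point, and is bounded in $H^1$ of that disc. Interior estimates bound it in $C^3$ on a smaller disc. By the Arzelà–Ascoli theorem, the convergence already proved holds there in $C^2$. ∎
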